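# Origin of the first sharp diffraction peak in amorphous silica: exact bounds from chemical and radial ordering

Claude

*Autonomous unpublished manuscript*

## Abstract

The first sharp diffraction peak (FSDP) in the Si–O partial structure factor of amorphous silica is shown to be an unavoidable consequence of the first coordination shell and the density. Let each cation of a binary glass have $z$ anion neighbors at a distance $d$, let $\rho$ be the anion density, and put $\eta=4\pi\rho d^3/3z$. For $\eta<1/3$, the cation–anion structure factor must have a maximum of height at least $z(1-3\eta)/4$ below $Q=2\pi/d$, unless it is already that large at $Q=0$. This holds for every arrangement of the distant shells, and the threshold $1/3$ cannot be raised. Silica has $\eta=0.193$. The largest wavevector at which a given intensity can first be reached is obtained in closed form. At zero intensity it solves $Qd-\sin Qd=6\pi\eta$, and further shells enter through a secular equation. Finally, the total neutron intensity of a corner-sharing silica network with weak small-angle scattering is shown to have a larger weighted mean between 1 and 2 Å⁻¹ than between 2 and 4 Å⁻¹.

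## I. Introduction

Amorphous silica (*a*-SiO₂) is a network of nearly regular SiO₄ tetrahedra joined at their corners. Its diffraction pattern has a first sharp diffraction peak (FSDP) near 1.5 Å⁻¹, far below the wavevector of about 5 Å⁻¹ associated with the Si–O bond [1,2]. Similar peaks occur in many network glasses [3], and they are usually read as evidence of medium-range order.

The FSDP has been attributed to ordered voids [4,5], to quasi-Bragg planes [6], and to the density wave of a tetrahedral unit [7]. Recent simulations of amorphous silicon connect it with the spacing of ring centers [8]. These studies identify structures that accompany the peak. To our knowledge, none of them gives a condition under which a peak must occur.

The closest earlier work is that of Biswas, Dahal and Elliott [9], which extends a study of amorphous silicon [10]. From 648-atom models, they found that Si–O pairs give the largest contribution to the FSDP. They also proposed that a radial peak at $r_k$ produces diffraction maxima near

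$$Q\approx(4n+1)\pi/2r_k,\qquad n=1,2,\ldots\tag{1}$$

This rule gives neither an intensity nor an error bound. As those authors noted, it also misses the FSDP of the Si–O pairs, for which the second, third and fourth shells suggest 1.84, 1.23 and 1.64 Å⁻¹. They recovered the peak by integrating the simulated correlations out to 10.7 Å, with the first shell acting as a background.

In this work, we replace Eq. (1) by inequalities that require no structural model. The distant shells do contribute to the Fourier integral. However, they cannot contain a negative number of atoms, and they must reproduce the mean density. We show that these two restrictions prevent them from removing the peak.

The mathematical tools have a long history. Positivity of pair correlations underlies linear-programming bounds on packings [11,12]. The test functions of Sec. III B come from the extremal problems of Bohman, Logan and Yudin (see Ref. [13]). Reproducing kernels with a point mass were applied to the pair correlation of zeta zeros in Ref. [14], and the Appendix uses Sturm–Liouville quadrature [15] and the Gel'fand–Levitan construction [16]. What is new here is the criterion for a diffraction peak, the optimal relation between its height and wavevector, and their consequences for silica.

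Section II sets out the method. Section III treats the existence of the peak, its relation to the radial shells, and the total intensity. Section IV gives the conclusions, and the Appendix proves optimality. All calculated numbers are evaluations of closed formulas, and no simulation is used.

## II. Analytical method

Consider a statistically homogeneous solid with two species, A and X. Let $\rho$ be the number density of X, and let $d\nu=4\pi\rho r^2g_{\rm AX}(r)\,dr$ be the mean number of X atoms between $r$ and $r+dr$ from an A atom. With $j_0(x)=\sin x/x$, the orientationally averaged partial structure factor per A atom is

$$M(Q)=\int_0^\infty j_0(Qr)\,\big[d\nu-4\pi\rho r^2dr\big].\tag{2}$$

We assume that the bracket is absolutely integrable, so that $M$ is bounded and continuous. Positive $M$ means that the two species scatter in phase. For silica, the Si–O part of the neutron-weighted $S(Q)-1$ is

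$$\frac{2b_{\rm Si}b_{\rm O}}{b_{\rm Si}^2+2b_{\rm O}^2}\,M=0.569\,M,$$

where $b_{\rm Si}=4.149$ fm and $b_{\rm O}=5.803$ fm. The method has three ingredients.

(i) *A sum rule.* Let $w(Q)$ be integrable, and suppose that $K(r)=\int_0^\infty w(Q)j_0(Qr)\,dQ$ is integrable over space. Interchanging the integrations gives

$$\int wM\,dQ=\int K\,d\nu-\rho\int K\,d^3r .$$

Select disjoint sets of A–X pairs, called shells, with $z_\alpha$ pairs per A atom. If $K\ge0$ at the distances of all remaining pairs, then

$$\int_0^\infty wM\,dQ\ \ge\ \sum_\alpha z_\alpha\langle K\rangle_\alpha-\rho\int K\,d^3r ,\tag{3}$$

where $\langle\cdot\rangle_\alpha$ is the average over shell $\alpha$. Unlike a truncation of Eq. (2), this step makes an error of known sign.

(ii) *Band-limited squares.* Let

$$f(r)=\int_0^k q^2\varphi(q)\,j_0(qr)\,dq,\qquad \varphi\ge0,\tag{4}$$

with $\varphi$ bounded. The identity

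$$j_0(qr)\,j_0(q'r)=\frac1{2qq'}\int_{|q-q'|}^{q+q'}Q\,j_0(Qr)\,dQ\tag{5}$$

shows that $K=f^2$ corresponds to a weight $w\ge0$. This weight vanishes for $Q>2k$ and has total mass $f(0)^2$.

(iii) *Shells of finite width.* With $s=r^2$,

$$\frac{d^2}{ds^2}\,j_0(q\sqrt s)=\frac{q^2j_2(qr)}{4r^2}.$$

The first positive zero of the spherical Bessel function $j_2$ is $5.763$. The function in Eq. (4) is therefore convex in $r^2$ for $kr\le5.76$. Suppose that a shell lies in this range and has root-mean-square (rms) radius $r_\alpha$, with $f(r_\alpha)\ge0$. Jensen's inequality then gives

$$\langle f^2\rangle_\alpha\ge\langle f\rangle_\alpha^2\ge f(r_\alpha)^2.\tag{6}$$

## III. Results and discussion

### A. Structural input

Let each A atom have, on average, $z$ bonded X neighbors. Denote the rms bond length by $d$ and the variance of $r^2/d^2$ over the bonds by $\delta^2$. We assume that no bond is longer than $1.83\,d$, so that (iii) applies for $k\le\pi/d$. The controlling parameter is

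$$\eta=\frac{4\pi\rho d^3}{3z}.\tag{7}$$

It is the number of X atoms that a uniform medium would place within one bond length, divided by the number actually bonded.

For *a*-SiO₂ at 2.20 g cm⁻³, $\rho=0.0441$ Å⁻³. We use the standard values $z=4$ and $d=1.61$ Å, with nearest O–O and Si–Si distances of 2.63 and 3.08 Å [1,2]. We take $\delta\le0.07$, which allows a bond-length spread of about 0.055 Å. These values give $\eta=0.1927$.

At long wavelengths, the oxygen density fluctuation of a stoichiometric network is twice that of silicon. Hence $M(0)=\tfrac23S(0)$, where $S(0)$ is the number–number structure factor per atom. The measured value $S(0)=0.090$ and the model value $0.116$ [17] both give $M(0)<0.08$.

### B. Chemical order and the existence of the FSDP

Define

$$B=\frac z4\Big(1-3\eta-\frac32\delta^2\Big).\tag{8}$$

**Result 1.** *Suppose that $B>0$ and $M(0)<B$. Then $M$ has a local maximum of height at least $B$ in $0<Q<2\pi/d$. Moreover,*

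$$\int_0^\pi u(2\pi-u)\sin u\,\Big[M\Big(\frac ud\Big)-M\Big(\frac{2\pi-u}d\Big)\Big]du\ \ge\ 4\pi^2B.\tag{9}$$

*If, in addition, $\delta=0$ and no A–X distance is shorter than $d$, then $M$ takes negative values between the point where it first reaches $B$ and $2\pi/d$.*

To prove this, measure $r$ in units of $d$ and regard $M$ as a function of $u=Qd$. Take

$$f(r)=\frac1\pi\int_0^\pi v\sin v\;j_0(vr)\,dv=\frac{\sin\pi r}{\pi r(1-r^2)},$$

and define the following family of weights on $0\le u\le2\pi$:

$$w_\tau(u)=\frac{u}{4\pi^2}\big[(2\pi-u)\sin u+2\tau(1-\cos u)\big].\tag{10}$$

The elementary integrals

$$\int_0^{2\pi}(2\pi-u)\sin u\,\sin ur\,du=\frac{4r\sin^2\pi r}{(1-r^2)^2},\qquad
\int_0^{2\pi}(1-\cos u)\sin ur\,du=\frac{2\sin^2\pi r}{r(1-r^2)}$$

show that the corresponding real-space function is

$$K_\tau(r)=\big[\tau+(1-\tau)r^2\big]f(r)^2 .\tag{11}$$

It follows that $\int w_\tau\,du=K_\tau(0)=\tau$. Fourier inversion gives $\int K_\tau\,d^3r=2\pi^2\lim_{u\to0}w_\tau/u^2=\pi$ for every $\tau$.

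At $r=1$ we have $f=1/2$ and $df/d(r^2)=-3/8$. By convexity, every bond satisfies

$$f^2\ \ge\ f-\tfrac14\ \ge\ \tfrac14-\tfrac38(r^2-1).$$

For $0\le\tau\le1$, the function $K_\tau$ is nonnegative, and its bond average is therefore at least $\tfrac14-\tfrac38(1-\tau)\delta^2$. Since $\pi\rho d^3=3z\eta/4$, Eq. (3) becomes

$$\int_0^{2\pi}w_\tau M\,du\ \ge\ B,\qquad0\le\tau\le1.\tag{12}$$

The case $\tau=0$ is Eq. (9), because $w_0(2\pi-u)=-w_0(u)$.

To obtain the maximum, write

$$w_\tau=\frac{u(1-\cos u)}{2\pi^2}\,(\tau-v\cot v),\qquad v=\pi-\frac u2 .$$

As $u$ runs from $0$ to $2\pi$, $v\cot v$ increases from $-\infty$ to $1$ and vanishes at $u=\pi$. Thus $w_1$ is a positive weight of unit mass. For $\tau<1$, $w_\tau$ changes sign exactly once, from positive to negative. This sign change can be placed at any $u_0\in(0,2\pi)$, and $\tau\ge0$ corresponds to $u_0\ge\pi$.

Equation (12) with $\tau=1$, together with $M(0)<B$, shows that $M$ first reaches $B$ at some $u_1\in(0,2\pi)$. Suppose that $M$ were nondecreasing on $[u_1,2\pi]$. Place the sign change at $u_0=\max(u_1,\pi)$. Then $w_\tau(u)[M(u)-M(u_0)]\le0$ everywhere, and Eq. (12) gives

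$$B\le\tau M(u_0).$$

If $u_0=\pi$, the right side is zero. If $u_0=u_1>\pi$, it equals $\tau B<B$. Both cases are contradictory.

Hence $M(a)>M(b)$ for some $u_1\le a<b\le2\pi$. The largest value of $M$ on $[0,b]$ is at least $B$, and it is attained at neither end point. This is the required local maximum.

For the last assertion, note that $K_\tau(1)=1/4$ and $K_\tau\ge0$ on $r\ge1$ for every $\tau<1$. Under the additional hypothesis, Eq. (12) therefore holds for negative $\tau$ as well. Place the sign change at $u_1$. The interval $[0,u_1]$ contributes at most $B\int_0^{u_1}w_1\,du<B$. The remaining interval, where $w_\tau\le0$, must then contribute a positive amount, so $M<0$ somewhere in it. This completes the proof.

For silica, $B>0.414$, which is more than five times $M(0)$. The Si–O partial must therefore have a peak below 3.91 Å⁻¹, whereas Eq. (1) places the lowest maximum due to the bond at 4.88 Å⁻¹. The peak contributes at least 0.23 to the neutron-weighted structure factor.

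Equation (9) locates the excess intensity more closely. Its weight has mass $\pi^2+4$. Thus the weighted mean of $M$ below $\pi/d=1.95$ Å⁻¹ exceeds the mean over the mirror interval, 1.95–3.90 Å⁻¹, by at least $1.17$. The Si–O maximum at 1.5 Å⁻¹ and the principal minimum at 2.8 Å⁻¹ found in Ref. [9] lie in these two intervals.

The threshold is exact. For any $\eta>1/3$ and any $Q'<2\pi/d$, the Appendix constructs a binary structure with $M\le0$ for all $Q\le Q'$.

Two crystals, for which the integrals become sums over Bragg reflections, provide independent checks. Zinc blende has $\eta=\pi\sqrt3/16=0.340$, only 2% above the threshold. Its A–X interference term is proportional to $\cos[\pi(h+k+l)/2]$, so its first in-phase reflection is (220), at $Qd=\pi\sqrt6>2\pi$. Ideal β-cristobalite has $\eta=0.170$ and an in-phase (111) reflection at $Qd=3\pi/4$. Its (111), (311), (400) and (331) reflections give 0.58 for the left side of Eq. (12) at $\tau=0$, compared with $B=0.49$.

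### C. Relation between the radial shells and the wavevector of the FSDP

We next ask how large $Q$ can become before $M$ must reach a prescribed level $h\ge0$. On the real, square-integrable radial functions whose Fourier transforms vanish for $q>k$, define

$$(f,f')=\rho\int ff'\,d^3r+h\,f(0)f'(0).\tag{13}$$

Introduce the elementary functions

$$\kappa(r,r')=\frac1{2\pi^2\rho}\int_0^kq^2j_0(qr)j_0(qr')\,dq,\qquad
\kappa_h(r,r')=\kappa(r,r')-\frac{h\,\kappa(r,0)\,\kappa(0,r')}{1+h\,\kappa(0,0)} .$$

Fourier inversion gives $\rho\int f(r')\kappa(r',r)\,d^3r'=f(r)$. Substitution in Eq. (13) then gives the reproducing property $(f,\kappa_h(\cdot,r))=f(r)$.

For any set of shells lying within $r\le5.76/k$, form the matrix

$$a_{\alpha\beta}=\sqrt{z_\alpha z_\beta}\;\kappa_h(r_\alpha,r_\beta).\tag{14}$$

**Result 2.** *Suppose that $a$ has an eigenvalue $\lambda\ge1$ with a unit eigenvector $e_\alpha\ge0$. Suppose also that $f=\sum_\beta\sqrt{z_\beta}\,e_\beta\,\kappa_h(\cdot,r_\beta)$ has $\varphi\ge0$ in Eq. (4). Then $M(Q)\ge h$ for some $Q\le2k$.*

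Indeed, $\sqrt{z_\alpha}f(r_\alpha)=\lambda e_\alpha\ge0$ and $(f,f)=\lambda$. Equations (3) and (6), with $K=f^2$, give

$$\int_0^{2k}wM\,dQ\ \ge\ \lambda^2-\rho\int f^2d^3r=\lambda^2-\lambda+h\,f(0)^2 .$$

Since $w$ is nonnegative with mass $f(0)^2$, the result follows.

The secular equation $\det(1-a)=0$ thus takes the place of Eq. (1). It involves no choice of an integer $n$. It also includes the coordination numbers, the density and the interference between shells.

For the first shell alone, the problem can be solved completely. Put

$$x=2kd,\qquad y=\frac x2,\qquad P=\sin y-y\cos y,\qquad \gamma=\frac{x-\sin x-6\pi\eta}{4P}.$$

**Result 3.** *If $x\le2\pi$ and $0\le\gamma\le j_0(y)$, then*

$$\max_{Q\le x/d}M(Q)\ \ge\ H(x)=\frac{3\pi\eta z}{2}\,\frac{\gamma}{P-\gamma y^3/3}.\tag{15}$$

*This bound is optimal. For every $Q'<x/d$, there is a binary structure with the same $z$ and $d$, and with a density arbitrarily close to $\rho$, for which $M\le H(x)$ on $[0,Q']$.*

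To obtain Eq. (15), evaluate

$$z\kappa(d,d)=\frac{x-\sin x}{6\pi\eta},\qquad z\kappa(0,d)=\frac{4P}{6\pi\eta},\qquad z\kappa(0,0)=\frac{4y^3/3}{6\pi\eta}.$$

The denominator in Eq. (15) equals $\int_0^yv^2[j_0(v)-\gamma]\,dv$, which is positive. The choice $h=H(x)$ makes $h\kappa(0,d)/[1+h\kappa(0,0)]=\gamma$, and hence $z\kappa_h(d,d)=1$. The spectrum $\varphi$ is proportional to $j_0(qd)-\gamma$, which is nonnegative for $q\le k$. Result 2 therefore applies with $\lambda=1$. Optimality is proved in the Appendix.

The function $H$ becomes positive at $x=Q_*d$, where

$$Q_*d-\sin Q_*d=6\pi\eta .\tag{16}$$

This has the form of Kepler's equation. Its root is the largest wavevector up to which in-phase scattering can be absent. The root lies below $2\pi/d$ exactly when $\eta<1/3$, and it increases with the density at fixed $z$ and $d$. Fourfold-coordinated silica would reach $\eta=1/3$ only at 3.8 g cm⁻³. Table I gives the values for three glasses.

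**Table I.** Equations (7), (8) and (16) for $z=4$ and $\delta=0$. The inputs and the observed FSDP positions are nominal experimental values [1,2,18].

| Glass | $d$ (Å) | $\rho$ (Å⁻³) | $\eta$ | $B$ | $Q_*$ (Å⁻¹) | FSDP (Å⁻¹) |
|---|---|---|---|---|---|---|
| SiO₂ | 1.61 | 0.0441 | 0.193 | 0.42 | 2.11 | 1.5 |
| GeO₂ | 1.73 | 0.0419 | 0.227 | 0.32 | 2.16 | 1.5 |
| ZnCl₂ | 2.28 | 0.0239 | 0.297 | 0.11 | 2.02 | 1.1 |

A real glass has a small positive $M(0)$, so the informative levels are those above it. For silica, Eq. (15) shows that $M$ reaches 0.10 by 2.16 Å⁻¹ and 0.38 by 2.40 Å⁻¹.

The second Si–O shell tightens these bounds. Assume that the tetrahedra share only corners, that there are no three-membered rings, and that each Si atom lies at the centroid of its four O atoms. Each Si atom then has 12 distinct second O neighbors.

Let $D$ be the rms Si–Si distance. The squared distances from a Si atom to the four corners of an adjacent tetrahedron sum, on average, to $4D^2+4d^2$. Removing the shared corner leaves

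$$r_2^2=d^2+\tfrac43D^2 ,$$

so that $r_2=3.904$ Å for any distribution of dihedral angles.

For $h=0.1$ and $k=1$ Å⁻¹, Eq. (14) gives $a_{11}=0.875$, $a_{22}=0.392$ and $a_{12}=0.279$. Since $a_{12}^2>(1-a_{11})(1-a_{22})$, there is an eigenvalue above unity, with $e_2/e_1=0.457$. The corresponding spectrum is proportional to

$$2j_0(qd)+1.58\,j_0(qr_2)-0.063 .$$

This is positive for $q\le k$, because $j_0(qd)\ge0.62$ there and $j_0\ge-0.22$ everywhere. Hence $M$ reaches 0.10 by 2.00 Å⁻¹.

For $h=0$ and $k=0.965$ Å⁻¹, the three entries are 0.846, 0.381 and 0.315. The same checks apply, and the bound of 2.11 Å⁻¹ falls to 1.93 Å⁻¹.

### D. Intensity of the FSDP in the total structure factor

A single diffraction experiment measures the sum of the three partials,

$$S(Q)=\frac{b_{\rm Si}^2S_{\rm SiSi}+2b_{\rm Si}b_{\rm O}M+2b_{\rm O}^2S_{\rm OO}}{b_{\rm Si}^2+2b_{\rm O}^2}\ \ge0 ,$$

where $S_{\rm SiSi}$ and $S_{\rm OO}$ tend to unity at large $Q$. We now show that the like-atom terms cannot cancel the excess found above.

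Let $t=0.43$ Å², $\zeta=tQ^2$ and $\xi=r^2/4t$. The Fourier transform of a Gaussian, and its derivative with respect to $t$, give the pair

$$w\,dQ=\frac2{\sqrt\pi}(1.72-\zeta)\,\zeta^{1/2}e^{-\zeta}d\zeta,\qquad K(r)=(0.22+\xi)\,e^{-\xi}.\tag{17}$$

Here $K>0$, $\int K\,d^3r=1.72\,(4\pi t)^{3/2}$, and $w$ changes sign at 2 Å⁻¹. Let $\bar S_0$, $\bar S_1$ and $\bar S_2$ be the means of $S$, weighted by $|w|$, over 0–1, 1–2 and 2–4 Å⁻¹.

**Result 4.** *Consider a corner-sharing SiO₂ network with the density, rms distances and bond spread of Sec. III A, in which like atoms are more than 1.75 Å apart. Then*

$$\bar S_1-\bar S_2\ \ge\ C-0.68\,\bar S_0 .\tag{18}$$

*The constant is $C=0.19$ for neutrons, $0.38$ for equal scattering lengths, and $0.50$ for the atomic-number ratio $14:8$.*

For the bonds, use $e^{-\xi}\ge e^{-\xi_0}(1-\xi+\xi_0)$ with $\xi_0=d^2/4t$. This gives

$$\langle K\rangle\ge K(d)-\xi_0^2\delta^2e^{-\xi_0}\ge0.3801 .$$

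For $r>1.75$ Å, $K$ is convex in $\xi$. Its averages over the nearest O–O and Si–Si pairs are therefore at least $0.07603$ and $0.02308$. The silicon density times $\int K\,d^3r$ is $0.4764$.

Each Si atom has four Si neighbors, and each O atom has six O neighbors. Apply Eq. (3) to each partial, adding the self term $K(0)=0.22$ for like atoms:

$$\begin{aligned}
\textstyle\int wS_{\rm SiSi}\,dQ&\ge0.22+4(0.02308)-0.4764\ge-0.165,\\
\textstyle\int wM\,dQ&\ge4(0.3801)-2(0.4764)\ge0.567,\\
\textstyle2\int wS_{\rm OO}\,dQ&\ge0.44+12(0.07603)-4(0.4764)\ge-0.554 .
\end{aligned}$$

Thus $\int wS\,dQ\ge L$, with $L=0.0686$, $0.138$ and $0.182$ for the three weightings.

The primitive of $w$ is

$$0.22\,{\rm erf}\sqrt\zeta+\frac2{\sqrt\pi}(\zeta-0.22)\,\zeta^{1/2}e^{-\zeta}.$$

It equals 0.2433, 0.6035 and 0.2402 at $Q=1$, 2 and 4 Å⁻¹. Beyond 4 Å⁻¹ we have $wS\le0$, so

$$0.2433\,\bar S_0+0.3602\,\bar S_1-0.3633\,\bar S_2\ \ge\ L .$$

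Since $\bar S_2\ge0$, Eq. (18) follows.

For neutrons, the band from 1 to 2 Å⁻¹ must therefore stand above the band that contains the principal peak whenever $\bar S_0\le0.27$. This allowance is about three times the measured zero-angle limit. No information on rings, dihedral angles or voids has been used.

## IV. Conclusions

We have derived conditions under which a network glass must show an FSDP in its cation–anion partial structure factor. The main findings are as follows.

The existence of the peak is guaranteed by a single number, $\eta=4\pi\rho d^3/3z$. For a narrow first shell and weak zero-angle scattering, $\eta<1/3$ forces a peak whatever the medium-range order, and no larger threshold does so. This accounts for the Si–O peak that the rule of Ref. [9] misses, without any knowledge of the correlations beyond the bond.

The relation between the first shell and the diffraction intensity is given by Eqs. (15) and (16), which cannot be improved without further information. Equation (14) incorporates further shells, and Eq. (18) carries the conclusion over to the total intensity of silica.

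These results are bounds. They do not fix the observed position of 1.5 Å⁻¹ or the width of the peak, and the optimality in Result 3 shows that the first shell and the density alone cannot fix that position. Information on medium-range order is therefore carried by the position and shape of the Si–O peak, rather than by its presence.

## Appendix: Structures that attain the bounds

Let $x=2kd$ satisfy the conditions of Result 3. Set $h=H(x)$ and $c=h/2\pi^2\rho$.

*1. The extremal shells.* For $0\le q\le k$, define

$$U=q\,j_0(qr),\qquad J=\int_0^qp^2j_0(pr)\,dp,\qquad \theta=\frac{cq}{1+cq^3/3},\qquad \psi(q,r)=U-\theta J .$$

Let primes denote $q$ derivatives, and put $V=-2(q\theta)'$. Direct differentiation gives $U''=-r^2U$, $r^2J=U-qU'$ and $\theta''=V\theta$. It follows that

$$-\psi''+V\psi=r^2\psi,\qquad\psi(0,r)=0.\tag{A1}$$

Differentiating $\kappa_h$ with respect to $k$, at fixed $h$, also gives

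$$\kappa_h(r_1,r_2)=\frac1{2\pi^2\rho}\int_0^k\psi(q,r_1)\,\psi(q,r_2)\,dq.\tag{A2}$$

Impose at $q=k$ the Robin or Dirichlet condition that $\psi(q,d)$ satisfies. The function $(1+cq^3/3)\,\psi(q,d)/q$ has the derivative $(1+cq^3/3)\,\partial_qj_0(qd)<0$. At $q=k$ it has the sign of $j_0(y)-\gamma\ge0$. Thus $\psi(q,d)$ has no interior zero and is the ground state. The eigenvalues $r_j^2$ consequently satisfy $d=r_1<r_2<\cdots$.

By Eq. (A2), the functions $\kappa_h(\cdot,r_j)$ are orthogonal in the inner product (13). They are also complete. To see this, note that $U\mapsto\psi$ is an invertible Volterra transformation, so every band-limited $f$ can be written as $\int_0^k\phi(q)\psi(q,r)\,dq$ with $\phi$ square integrable. If $f$ vanishes at all $r_j$, then $\phi$ is orthogonal to every eigenfunction and is zero. Parseval's identity now gives

$$\sum_jz_jf_1(r_j)f_2(r_j)=\rho\int f_1f_2\,d^3r+h\,f_1(0)f_2(0),\qquad z_j=\frac1{\kappa_h(r_j,r_j)}.\tag{A3}$$

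In particular, $z_1=z$.

*2. Their structure factor.* Let $\nu_*$ place $z_j$ atoms uniformly on the sphere of radius $r_j$. Standard Sturm–Liouville asymptotics give $r_j\sim j\pi/k$ and $z_j=O(j^2)$. The transform $M_*$ of $\nu_*-\rho$ is therefore a tempered distribution.

Let $W$ be an even primitive of the odd distribution $Q[M_*(Q)-h]$. Equations (5) and (A3) give $W(q+q')=W(q-q')$ for $|q|,|q'|<k$. Applying $\partial_q+\partial_{q'}$ shows that $W'=0$ on $(-2k,2k)$. Hence

$$M_*(Q)=h\qquad\text{for }Q<2k .$$

*3. Realization by atoms.* Fix $Q'<2k$. Choose a smooth radial cutoff $0\le E\le1$ of compact support, with $E=1$ near the origin. Choose also a compactly supported radial function $0\le\chi\le1$ whose transform is positive for $Q\le Q'$. Put

$$\Psi=(\nu_*-\rho)\,E(r/R)-\epsilon\chi .$$

The transform of the first term is $M_*$ convolved with a Schwartz function of unit mass and width of order $1/R$. It tends to $h$ uniformly on $[0,Q']$ as $R\to\infty$. For each $\epsilon>0$ and sufficiently large $R$, the maximum of $\hat\Psi$ on that interval is therefore less than $h$.

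Place the A atoms at the points $\mathbf a$ of a dilute Matérn hard-core process, with a minimum separation greater than twice the range of $\Psi$. Given these points, place the X atoms as a Poisson process with intensity

$$\rho+\epsilon+\sum_{\mathbf a}\Psi(\mathbf r-\mathbf a)\ \ge0 .$$

Each A atom then has, on average, $z$ neighbors at the distance $d$, and $M=\hat\Psi\,S_{\rm AA}$. As the A atoms are diluted, $S_{\rm AA}\to1$ uniformly and the X density tends to $\rho+\epsilon$. For sufficient dilution, $M\le h$ on $[0,Q']$. This proves the optimality stated in Result 3.

Finally, take $\eta=1/3$, $x=2\pi$ and $h=0$. The extremal shells are then $r_j=jd$, with $z_j=j^2z$. Adding independent, uniformly distributed X atoms raises $\eta$ to any larger value without changing $M$. This proves that the threshold in Result 1 is exact.

These examples establish optimality among binary structures in general. They are not stoichiometric networks, for which extra information, such as the second shell of Sec. III C, gives tighter bounds.
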